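# Exact spectrum of the quantum elliptic Ruijsenaars-Schneider chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spectral problem for the quantum elliptic Ruijsenaars-Schneider chain (the lattice field analogue of the Ruijsenaars-Schneider model) with any number $N$ of particles at a site and any number $n$ of sites. The quantum spectral invariants of the monodromy matrix are shown to have an orthonormal basis of joint eigenfunctions. The main result is that Baxter's difference equation of order $N$ is an exact quantization condition: a set of theta-functions is a joint eigenvalue if and only if this equation has a solution holomorphic in a prescribed annulus. No state is missed and no solution is spurious. We also show that the spectrum is simple for all but countably many values of the elliptic nome. The proof uses no separation of variables. It rests on a maximum principle for the Hirota equation and on a deformation to the $q$-boson model.

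## 1 Introduction

The aim of this paper is to find the spectrum of the quantum elliptic Ruijsenaars-Schneider chain of arbitrary rank and length. The classical chain was introduced by Zabrodin and Zotov [1] as the lattice form of their field analogue of the Ruijsenaars-Schneider model [2]. Its quantum Hamiltonians are difference operators, which also govern the superconformal indices of theories of class $\mathcal S_k$.

Let us describe the model. We write $\theta(v)=\theta(v;p)$; the special functions are defined in Appendix A. Site $k\in\mathbb Z_n$ carries coordinates $x^k=(x^k_1,\dots,x^k_N)$ with $\prod_jx^k_j=1$ and exponentiated momenta $Y_j^k$. Up to a constant factor, the $L$-matrix of [1] is

$$L^k_{ij}(z)=\frac{\theta(zc\,x^k_j/x^{k-1}_i)}{\theta(z)}\,\frac{\prod_{l\ne i}\theta(c\,x^k_j/x^{k-1}_l)}{\prod_{l\ne j}\theta(x^k_j/x^k_l)}\,Y^k_j. \tag{1.1}$$

In the notation of [1], our $x^k_j$ is $e^{2\pi i\bar q^k_j}$ and our $c$ is $e^{-2\pi i\eta}$. The Cauchy-Binet formula and the Frobenius determinant (A.2) give

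$$\det\big(1-vL^1(z)\cdots L^n(z)\big)=\theta(z)^{-n}\sum_{r=0}^N(-v)^rc^{nr(r-1)/2}H_r(c^rz), \tag{1.2}$$

$$H_r(\zeta)=\sum_{I}\prod_{k=1}^n\left[\theta\Big(\zeta\,\frac{x^k_{I_k}}{x^{k-1}_{I_{k-1}}}\Big)\prod_{j\in I_k}\frac{\prod_{l\notin I_{k-1}}\theta(c\,x^k_j/x^{k-1}_l)}{\prod_{l\notin I_k}\theta(x^k_j/x^k_l)}\right]T_I. \tag{1.3}$$

The sum is over collections $I=(I_1,\dots,I_n)$ of $r$-element subsets of $\{1,\dots,N\}$, with $x_{I_k}=\prod_{j\in I_k}x_j$ and $T_I=\prod_k\prod_{j\in I_k}Y^k_j$. The Hamiltonian of [1] is, up to normalization, $\log H_1(c)$.

In the quantum chain $T_I$ is the shift that multiplies $x^k_j$ by $q^{1-r/N}$ for $j\in I_k$ and by $q^{-r/N}$ otherwise. We take the unitary regime

$$0<p<q<1,\qquad \rho=pq,\qquad c=\rho^{1/2}e^{i\gamma},\qquad \tilde c=\rho/c,\qquad \gamma\in\mathbb R .$$

The Hilbert space $\mathcal H$ consists of functions on the torus $|x^k_j|=1$ that are symmetric at each site and square integrable for the product of the measures

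$$d\nu(x)=\frac{(p;p)_\infty^{N-1}(q;q)_\infty^{N-1}}{N!\,\prod_{i\ne j}\Gamma(x_i/x_j)}\prod_{j<N}\frac{dx_j}{2\pi i x_j}.$$

As a function of $\zeta$, $H_r$ belongs to the $n$-dimensional space $\Theta$ of holomorphic functions with $h(p\zeta)=(-\zeta)^{-n}h(\zeta)$. Since $H_0=H_N=\theta^n$, there are $n(N-1)$ Hamiltonians, one for each degree of freedom.

Given $h=(h_1,\dots,h_{N-1})\in\Theta^{N-1}$, put $h_0=h_N=\theta^n$ and consider Baxter's equation

$$\sum_{r=0}^N(-1)^rc^{nr(r-1)/2}\,h_r(c^rz)\,\Lambda(q^rz)=0. \tag{1.4}$$

Here $\Lambda$ is a function of $a=z^{1/N}$, and $\Lambda(q^rz)$ is its value at $q^{r/N}a$. By a *solution* we always mean a non-zero function holomorphic in the annulus $|\tilde c|<|a|<1$ which satisfies (1.4) wherever all the terms are defined. This region is non-empty because $p<q$.

**Theorem.** *Let $N\ge2$, $n\ge1$, and suppose that $c^N$ is not a positive real number.*

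*(i) $\mathcal H$ has an orthonormal basis of joint eigenfunctions of all $H_r(\zeta)$. Their eigenvalues satisfy $\overline{h_r(\bar\zeta)}=(-\zeta)^nh_r(1/\zeta)$.*

*(ii) A set $h\in\Theta^{N-1}$ occurs among these eigenvalues if and only if (1.4) has a solution. The solution is then unique up to a factor.*

*(iii) For fixed $q$ and $\gamma$, the joint spectrum is simple for all but countably many $p$.*

By (i), the operators $(-\zeta)^{-n/2}H_r(\zeta)$, $|\zeta|=1$, have commuting self-adjoint realizations. By (ii), a spectral problem in $n(N-1)$ variables is equivalent to a problem in one variable. Together they give a reality theorem: if (1.4) with arbitrary complex $h$ has a solution, then $h$ is real in the sense of (i).

Let us comment on earlier work. For $n=1$, (1.3) are multiples of Ruijsenaars' operators, obtained from $L$-operators by Hasegawa [3]. For $n>1$ such operators were found by Gaiotto and Razamat [4] and identified with transfer matrices by Maruyoshi and Yagi [5]. Arutyunov and Hardi [6] wrote the full family, with inhomogeneities, checked its commutativity for $N,n\le3$, and asked for a Hilbert space theory.

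The integral operator that we use is not new. It is one row of the Bazhanov-Sergeev lattice model, whose star-star relation is a transformation of Rains [7, 8]. For $n=1$ it was studied by Rains and Rosengren [9]. Our derivation of (1.4) follows the method of Baxter and Pasquier-Gaudin [10]; for $N=2$ see [11]. The use of two periods to form a quantum Wronskian comes from the sinh-Gordon model [12], and the Hirota equation for its minors is in the spirit of [13].

These methods show that Baxter's equation is necessary. Sufficiency is the difficult part. In infinite-dimensional models it is usually deduced from a unitary separation of variables [12, 14], which to our knowledge is not available for this chain in general. Completeness and reality in all ranks were proved by Mukhin, Tarasov and Varchenko for the Gaudin model [15], where the problem is algebraic. The statement (ii) is also analogous to the description of spectra by opers in the analytic Langlands correspondence [16].

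We prove sufficiency by making $p$ complex. Every solution then lies on an analytic curve of solutions. A maximum principle shows that this curve can go to infinity only if the normalized solution tends to zero. The logarithm of its size is therefore subharmonic in the deformation parameter, and this forces the curve to reach $p=0$. There (1.4) breaks into $N-1$ Baxter equations of the $q$-boson model [17], whose solutions can be counted.

In section 2 we construct the $Q$-operator. In section 3 we derive the Hirota equation and prove (i) and the necessity in (ii). Section 4 contains the a priori estimate, and section 5 treats the limit $p\to0$. The proof is completed in section 6. The appendices collect the known results that we use.

## 2 The $Q$-operator

### 2.1 Commuting integral operators

For vectors $x,y$ we abbreviate $\Gamma(ax/y)=\prod_{i,j}\Gamma(ax_i/y_j)$. For $|\tilde c|<|a|<1$ put $b=\tilde c/a$ and

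$$K_a(x,y)=\prod_k\Gamma(ax^k/y^k)\,\Gamma(by^{k-1}/x^k),\qquad \Phi(y)=\prod_k\Gamma(cy^k/y^{k-1}),$$

$$(Q(a)\psi)(x)=\int K_a(x,y)\,\Phi(y)\,\psi(y)\,d\nu(y).$$

The kernel is analytic, so $Q(a)$ is of trace class. Also $|\Phi|=1$, because $|c|^2=pq$ and $\Gamma(v)\Gamma(pq/v)=1$.

**Commutativity.** In the kernel of $Q(a)Q(a')^*$ the factors $\Phi(y)$ cancel. The integral over $y^k$ is of the form (A.4) with

$$t=(b/x^{k+1},\ \bar a'/x'^k),\qquad u=(ax^k,\ \bar b'x'^{k+1}).$$

Apply (A.4) for every $k$. The prefactors $\Gamma(ab\,x^k/x^{k+1})$ multiply to $\Phi(x)^{-1}$, and the prefactors $\Gamma(\bar a'\bar b'x'^{k+1}/x'^k)$ multiply to $\Phi(x')$. The remaining ones, $\Gamma(a\bar a'x^k/x'^k)$ and $\Gamma(b\bar b'x'^{k+1}/x^{k+1})$, cancel between neighbouring sites. After inverting the integration variable and calling it $y^{k+1}$, we obtain

$$\Phi(x)^{-1}\int\overline{K_{a'}(y,x)}\,K_a(y,x')\,d\nu(y)\,\Phi(x').$$

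This is the kernel of $Q(a')^*Q(a)$. Hence the operators $Q(a)$ are normal, and by Fuglede's theorem they commute.

**Normalization.** Relative to the Weyl measure of $SU(N)^n$, the kernel of $\Gamma(a^N)^{-n}Q(a)$ is

$$R_a(x,y)\prod_k\frac{1-a^N}{\prod_{i,j}(1-ax^k_i/y^k_j)},$$

where $R_a$ is analytic near $a=1$ and $R_1(x,x)=1$. By the Cauchy identity, each factor of the product multiplies the Schur function $s_\lambda$, $\lambda_N=0$, by $a^{|\lambda|}$. Expanding $R_a$ in products of characters, we see that $\Gamma(a^N)^{-n}Q(a)\to1$ strongly as $a\uparrow1$.

It follows that $\mathcal H$ has an orthonormal basis of joint eigenfunctions, $Q(a)\psi=\Lambda(a)\psi$. Each $\Lambda$ is holomorphic in the annulus, and

$$\lim_{a\uparrow 1}\Lambda(a)/\Gamma(a^N)^n=1. \tag{2.1}$$

The integral also continues $\psi$ holomorphically to the domain $|b|<|x^k_j|<|a|^{-1}$ whenever $\Lambda(a)\neq0$.

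### 2.2 Baxter's equation

Let $|b|<q$ and $z=a^N$, and put $A^k(v)=\prod_j\theta(av/y^k_j)$. Multiplying one variable $x^k_j$ by $q$ multiplies $K_a$ by

$$Y^k_j=A^k(x^k_j)/A^{k-1}(cx^k_j).$$

Therefore $T_IK_{q^{r/N}a}=K_a\prod_k\prod_{j\in I_k}Y^k_j$.

Substitute these $Y^k_j$ into (1.1). The interpolation formula (A.3) says that the row vectors

$$v^k_j=A^k(x^k_j)\Big/\prod_{l\ne j}\theta(x^k_j/x^k_l)$$

satisfy $v^{k-1}L^k(z)=v^k$. So $\det(1-L^1\cdots L^n)=0$, and (1.2) turns into

$$\sum_r(-1)^rc^{nr(r-1)/2}H_r(c^rz)\,K_{q^{r/N}a}(x,y)=0.$$

Since $|b|<q$, all the shifted points lie in the domains of holomorphy found above. Integrating against $\Phi\psi$, we get

$$\sum_r(-1)^rc^{nr(r-1)/2}\,\Lambda(q^rz)\,\big(H_r(c^rz)\psi\big)(x)=0. \tag{2.2}$$

Thus, for each generic point $x$, the function $\Lambda$ solves (1.4) with $h_r=(H_r\psi)(x)/\psi(x)$.

## 3 The Hirota equation

From now on $q$ and $\gamma$ are fixed, and the nome may be complex:

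$$p=s^{2N},\qquad c=q^{1/2}s^Ne^{i\gamma},\qquad \tilde c=\rho/c,\qquad w=\tilde c^{\,N}.$$

The physical values are $s>0$. Fix such a value $s_0$ and let

$$\mathcal U=\{s\ne0:\ \operatorname{dist}(s,[0,s_0])<\epsilon\}$$

with $\epsilon$ small, so that $|p|<q$. We call $s$ *non-resonant* if $c^N\notin p^{\mathbb Z}q^{\mathbb Z}$. All positive $s$ are non-resonant, and there are only countably many resonant $s$.

Put $t=-\frac12\log|\rho|$. We say that the circle $|z|=e^{-t\xi}$ has *height* $\xi$, so the annulus is $0<\xi<N$. For later use we allow $h_N=\chi\theta^n$ with a constant $\chi\ne0$.

### 3.1 Casorati determinants

Write $(z)=\prod_{i,j\ge0}(1-p^iq^jz)$. Equation (1.4) continues a solution outwards, after division by $\theta(z)^n$, and inwards, after division by $\theta(c^Nz)^n$. Hence $(z)^n(w/z)^n\Lambda(z)$ is holomorphic for all $a\neq0$.

By the quasi-periodicity of $h_r$, for every $j$ the sequence $i\mapsto c^{-nij}\Lambda(q^ip^jz)$ satisfies the same recurrence of order $N$, namely (1.4) at the points $q^iz$. Define

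$$D_m(z)=\det_{0\le i,j<m}\big[c^{-nij}\Lambda(q^ip^jz)\big],\qquad f_m\big(\rho^{(m-1)/2}z\big)=\frac{D_m(z)}{\kappa_m(z)^n},$$

for $1\le m\le N$, with $\kappa_m$ from (A.5), and put $f_0=1$. The Desnanot-Jacobi identity and (A.6) give the Hirota equation

$$f_m(\rho^{-1/2}\sigma)f_m(\rho^{1/2}\sigma)=f_{m-1}(\sigma)f_{m+1}(\sigma)+\varphi_m(\sigma)^n\,f_m\big((q/p)^{1/2}\sigma\big)f_m\big((p/q)^{1/2}\sigma\big) \tag{3.1}$$

for $1\le m<N$. We abbreviate it as $A_m=E_m+\varphi_m^nB_m$. The function $\varphi_m$ is explicit. Its essential property, shown in Appendix A, is that $|\varphi_m|<1$ for $0<\xi<N$ when $s>0$. We take $\epsilon$ so small that $|\varphi_m|<1$ on the circle $\xi=N/2$ for all $s\in\mathcal U$.

**Lemma 1.** *For non-resonant $s$ the functions $f_m$ are holomorphic for $-1<\xi<N+1$, and $f_N(q\sigma)=f_N(\sigma)/\chi$.*

*Proof.* By Appendix A, it suffices for the first claim to show that $(z)^n(w\rho^{1-m}/z)^nD_m(z)$ is holomorphic. Let $\Omega(z)$ be the exterior product of the $m$ vectors $\big(c^{-nij}\Lambda(q^ip^jz)\big)_{i=0}^{N-1}$, $0\le j<m$. Then $D_m$ is a component of $\Omega$.

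The companion matrix of the recurrence has poles in one row only. Hence $\Omega(z)=\theta(z)^{-n}B(z)\,\Omega(qz)$ with $B$ holomorphic. If $z_0\notin c^{-N}p^{\mathbb Z}q^{\mathbb Z}$, then $\Omega$ is regular at $q^lz_0$ as soon as $|q^lz_0|<1$. Iterating the relation shows that $(z)^n\Omega(z)$ is regular at $z_0$.

If $z_0\in c^{-N}p^{\mathbb Z}q^{\mathbb Z}$, then $z_0\notin p^{\mathbb Z}q^{\mathbb Z}$. We run the recurrence in the opposite direction, using the rows $m-N\le i<m$. The entries are regular at these points when $|\rho^{m-1}z|>|w|$, and the denominators accumulate to $(w\rho^{1-m}/z)^n$.

Finally, the Casoratian satisfies $D_N(qz)=\chi^{-1}\big(\theta(z)/\theta(c^Nz)\big)^nD_N(z)$, while $\kappa_N$ is a constant multiple of $\Gamma(z)/\Gamma(c^Nz)$. ∎

### 3.2 The Wronskian does not vanish

The mean of $\log|f_m|$ over a circle is a convex function of the height. Since $|p/q|>|\rho|$, on every circle with $0<\xi<N$ we have

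$$\operatorname{mean}\log|A_m|\ \ge\ \operatorname{mean}\log|B_m|. \tag{3.2}$$

**Lemma 2.** *Let $s\in\mathcal U$, and let $f_0=1$, $f_1\not\equiv0,\ f_2,\dots,f_N$ be holomorphic for $-1<\xi<N+1$ and satisfy (3.1). Then no $f_m$ vanishes identically.*

*Proof.* If $f_m\not\equiv0$ and $f_{m+1}\equiv0$, then $A_m=\varphi_m^nB_m$. This contradicts (3.2) at $\xi=N/2$. ∎

For non-resonant $s$ there are three consequences.

* By Lemma 1, $f_N$ is a non-zero function holomorphic for all $a\ne0$, and it is a monomial in $a$. So $\chi\in q^{\mathbb Z/N}$, and for $\chi=1$ the Wronskian $f_N$ is a non-zero constant.
* The solution is unique up to a factor. Otherwise the form $\Lambda\mapsto f_N$ of degree $N$ would have a non-trivial zero on the space of solutions. In particular, $\Lambda$ is a power of $a$ times a single-valued function of $z$.
* The solution determines $h$. Otherwise the difference of two equations (1.4) would be a recurrence of order less than $N$ for all the columns of $D_N$.

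### 3.3 Eigenfunctions of the difference operators

Let $s>0$ and $Q(a)\psi=\Lambda(a)\psi$. Since $\Lambda$ determines $h$, the ratios $(H_r\psi)(x)/\psi(x)$ in (2.2) do not depend on $x$. So $\psi$ is a joint eigenfunction of the $H_r$, and $\Lambda$ is a solution of (1.4) with its eigenvalues. By uniqueness and (2.1), basis vectors have the same $h$ exactly when they have the same $\Lambda$.

Put $\bar\Lambda(a)=\overline{\Lambda(\bar a)}$. The equation $Q(\bar a)^*\psi=\bar\Lambda(a)\psi$ reads

$$\bar\Lambda(a)\,\Phi(x)\psi(x)=\int K'_a(x,y)\,\psi(y)\,d\nu(y),$$

where the prime means that $k-1$ is replaced by $k+1$ and $c$ by $\bar c$. Hence $\bar\Lambda$ and $\Phi\psi$ satisfy the primed version of (2.2). From (A.1) one checks term by term that

$$\Phi^{-1}H'_r(\zeta)\,\Phi=(-\zeta)^nH_r(1/\zeta).$$

So $\bar\Lambda$ solves Baxter's equation with coupling $\bar c$ and coefficients $(-\zeta)^nh_r(1/\zeta)$. It also solves the complex conjugate of (1.4), and the two sets of coefficients must agree.

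We have thus proved (i), and the necessity and uniqueness in (ii).

## 4 An a priori estimate

Consider any functions $f_m$ that are holomorphic for $-1<\xi<N+1$ and satisfy (3.1) with $f_0=f_N=1$. The last condition is achieved by rescaling $\Lambda$. Let $\mu_m(\xi)$ be the maximum of $\log|f_m|$ on the circle of height $\xi$. It is a convex function. Define the *size*

$$S=t+\max_m\ \max_{1/4\le\xi\le N-1/4}|\mu_m(\xi)|.$$

The shifts in $A_m$ change the height by $\pm1$. Those in $B_m$ change it by $\pm\beta$, where

$$\beta=1-|\log q|/t\in(0,1).$$

**Lemma 3.** *On each compact subinterval of $(-1,N+1)$ we have $|\mu_m|=O(S)$, uniformly in $s\in\mathcal U$ and in the functions $f_m$.*

*Proof.* Let $0<\xi_0\le1/2$, and suppose that the bound is known on a neighbourhood of $[\xi_0,\xi_0+1]$. There the slopes of $\mu_m$ are $O(S)$. So $\mu_m$ varies by $O(S/t)$ over intervals of length $O(1/t)$.

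By the minimum modulus lemma (Appendix B), there is $\xi$, as close to $\xi_0$ as we wish, such that

$$\log|f_m|\ge\mu_m(\xi+\beta)-O(S/t)\quad\text{on the circle of height }\xi+1.$$

Evaluate (3.1) at the point $\sigma$ of height $\xi$ where $|f_m(\rho^{-1/2}\sigma)|$ is maximal. We find that

$$\text{either}\quad\mu_m(\xi-1)\le O(S)\quad\text{or}\quad\mu_m(\xi-1)\le\mu_m(\xi-\beta)+O(S/t).$$

In the second case the chord of $\mu_m$ over $[\xi-1,\xi-\beta]$ has slope at least $-O(S)$, since this interval has length $|\log q|/t$. By convexity the same holds for the chord over $[\xi-1,\xi+1]$. So $\mu_m(\xi-1)\le O(S)$ in both cases. Lower bounds follow from convexity.

The other end of the annulus is treated in the same way. We apply this step first with $\xi_0=1/2$, and then with $\xi_0$ arbitrarily small. ∎

The next statement says that a solution of large size is small inside the annulus.

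**Proposition 4.** *If $\epsilon$ is small enough, there are $C_0,\delta>0$ such that for all $s\in\mathcal U$*

$$S\ge C_0t\quad\Longrightarrow\quad\mu_1(1)\le-\delta S. \tag{4.1}$$

*Proof.* Otherwise there is a sequence of solutions with

$$s\to s_*\in[0,s_0],\qquad S/t\to\infty,\qquad \liminf\mu_1(1)/S\ge0.$$

Use the coordinate $y=-t^{-1}\log\sigma$, whose real part is the height. By Lemma 3 we may assume that $S^{-1}\log|f_m|$ converges in $L^1_{\rm loc}$ to a subharmonic function $u_m$ on the strip $-1<\operatorname{Re}y<N+1$. The maximum of $u_m$ on the line $\operatorname{Re}y=\xi$ is the convex function $V_m(\xi)=\lim\mu_m(\xi)/S$. Since $S/t\to\infty$, not all $V_m$ vanish on $[1/4,N-1/4]$.

If $s_*>0$, the $u_m$ have an imaginary period, the shifts become real, and the limit of $\beta$ is less than $1$. If $s_*=0$, the period tends to zero, so the $u_m$ depend on $\operatorname{Re}y$ only, and $\beta\to1$. In both cases (3.1) gives, for $0<\operatorname{Re}y<N$,

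$$u_A\le\max(u_E,u_B), \tag{4.2}$$

where

$$u_A=u_m(y-1)+u_m(y+1),\qquad u_B=u_m(y-\beta)+u_m(y+\beta),\qquad u_E=u_{m-1}+u_{m+1}.$$

This holds almost everywhere, and hence everywhere, because both sides are subharmonic.

We claim that

$$2V_m(\xi)\le V_{m-1}(\xi)+V_{m+1}(\xi),\qquad 0<\xi<N. \tag{4.3}$$

Suppose that this fails on an open interval $J$. For $\xi\in J$ consider the subharmonic function

$$\tilde u(y)=u_m(\xi+y)+u_m(\xi-\bar y),\qquad |\operatorname{Re}y|\le1.$$

On the lines $|\operatorname{Re}y|=1$, $\beta$ and $0$ it takes the values that $u_A$, $u_B$ and $2u_m$, respectively, take at height $\xi$. By the maximum principle,

$$\max\tilde u=\max_{\operatorname{Re}y=\xi}u_A\ \ge\ 2V_m(\xi)\ >\ V_{m-1}(\xi)+V_{m+1}(\xi).$$

By (4.2), $u_B$ also reaches the value $\max\tilde u$ at height $\xi$. If $s_*>0$, this is an interior maximum, so $\tilde u$ is constant and $u_m$ is harmonic for $|\operatorname{Re}y-\xi|<1$. In both cases, therefore, $u_B$ is constant on each line over $J$ and exceeds $V_{m-1}+V_{m+1}$ there.

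Now apply the minimum modulus lemma to $B_m$. If $s_*>0$, then $u_B$ is an affine function on $J$. If $s_*=0$, we use an interval of heights of length $1/t$, over which $\log\max|B_m|$ varies by $O(S/t)$. In both cases the loss is $o(S)$. We obtain circles, with heights in a compact part of $J$, on which $E_m/B_m\to0$ uniformly. On these circles $|\varphi_m|$ stays below a constant less than $1$. Then (3.1) gives $|A_m|<|B_m|$ on the whole circle, which contradicts (3.2). This proves (4.3).

Since $V_0=V_N=0$, (4.3) gives $V_m\le0$ on $(0,N)$. Our assumption then says that $V_1(1)=0$. By (4.3), all $V_m(1)$ vanish. By convexity in $\xi$, all $V_m$ vanish on $(0,N)$, a contradiction. ∎

## 5 The limit $p\to0$

In this section $\chi=1$ and $s$ runs through a sequence of positive numbers tending to $0$. We pass to subsequences freely. Our goal is the following statement.

**Proposition 5.** *Suppose that for each such $s$ a solution of (1.4) is given, and that $S=O(t)$. Then for infinitely many $s$ it is proportional to an eigenvalue of $Q$ of multiplicity one.*

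### 5.1 Degeneration of Baxter's equation

We measure an element of $\Theta$ by its Laurent coefficients of $\zeta^0,\dots,\zeta^{n-1}$. A bounded sequence $h_r$ converges to a polynomial of the form $e_r+\dots+e_r(-\zeta)^n$. We keep the notation $h_r$ for the limit.

For $0\le\ell\le N$, substitute $z=(p/c)^\ell\zeta$ and $r=\ell+j$ in (1.4). By quasi-periodicity,

$$\sum_j(-1)^jc^{nj(j-1)/2}\,h_{\ell+j}(c^j\zeta)\,\Lambda(\tilde c^{\,\ell}q^j\zeta)=0. \tag{5.1}$$

If $h$ is bounded, the coefficients with $|j|\ge2$ tend to zero. If, moreover, a multiple of $\Lambda(\tilde c^{\,\ell}\zeta)$ converges to $\Lambda_\ell(\zeta)$, then

$$h_\ell(\zeta)\Lambda_\ell(\zeta)=e_{\ell+1}\Lambda_\ell(q\zeta)+e_{\ell-1}(-\zeta)^n\Lambda_\ell(\zeta/q), \tag{5.2}$$

where $e_{-1}=e_{N+1}=0$.

By the *slope* of $\Lambda$ we mean that of $\log\max|\Lambda|$ as a function of $\log|z|$. If the slopes are bounded near height $\ell$, where $0<\ell<N$, then a non-zero limit $\Lambda_\ell$ exists. It has polynomial growth, so it is a power of $\zeta$ times a polynomial.

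**The condition $S=O(t)$ implies that $h$ is bounded.** Since $\kappa_1\to1$ inside the annulus, convexity shows that the slopes are bounded for $1/2\le\xi\le N-1/2$. Suppose that $\|h\|\to\infty$, and divide (5.1) by $\|h\|$. We get (5.2) with $h_0=h_N=0$ and not all $h_r$ zero. For the least $\ell$ with $h_\ell\ne0$ it reads

$$h_\ell(\zeta)\Lambda_\ell(\zeta)=e_{\ell+1}\Lambda_\ell(q\zeta).$$

Comparing degrees, we see that $h_\ell$ is constant. But a constant of the form $e+\dots+e(-\zeta)^n$ is zero.

**The limit when $h$ is bounded.** On the circle $|z|=1/2$, equation (1.4) bounds $\max|\Lambda|$ by a constant times its maxima on the circles $|z|=q^r/2$, $r\geq1$. By convexity the slopes are bounded above for $|z|\le q^N/2$. In the same way they are bounded below for $|z|\ge2q^{-N}|w|$.

So non-zero limits $\Lambda_\ell$ exist for all $0\le\ell\le N$. Here $\Lambda_0$ is defined for $0<|\zeta|<1$ and $\Lambda_N$ for $|\zeta|>1$. Compare the lowest and the highest terms in (5.2), successively for $\ell=0,1,\dots,N$. We find that all $e_\ell\neq0$ and that, up to factors,

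$$\Lambda_0=\frac{\zeta^{k_0}}{(\zeta;q)^n_\infty},\qquad\Lambda_\ell=\zeta^{k_\ell}P_\ell(\zeta),\qquad\Lambda_N=\frac{\zeta^{k_{N-1}}}{(1/\zeta;q)^n_\infty},\qquad q^{k_\ell}=\frac{e_\ell}{e_{\ell+1}}. \tag{5.3}$$

Here $P_\ell$ is a monic polynomial of degree $M_\ell=k_{\ell-1}-k_\ell$, and $P_\ell(0)\ne0$. The degrees $M_\ell$ determine all the $e_\ell$, since $e_0=e_N=1$.

For each $0<\ell<N$, the pair $R=h_\ell/e_\ell$, $P=P_\ell$ solves Baxter's equation of the $q$-boson model with $M=M_\ell$:

$$R(\zeta)P(\zeta)=P(q\zeta)+q^M(-\zeta)^nP(\zeta/q),\qquad R=1+\dots+(-\zeta)^n. \tag{5.4}$$

Note that $R$ determines $P$, by recursion on the coefficients.

### 5.2 Counting the limits

**Solutions of (5.4).** This is a system of $n+M-1$ equations for the $n+M-1$ unknown coefficients of $R$ and $P$. Give weight $i$ to the coefficients of $\zeta^{n-i}$ in $R$ and of $\zeta^{M-i}$ in $P$. The equations have weighted degrees $1,\dots,n+M-1$, and their leading parts are

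$$(R-1)P=q^M(-\zeta)^nP(\zeta/q).$$

This leading system has only the trivial solution, because a non-zero root $\zeta$ of $P$ would give another root $\zeta/q$. By Bézout's theorem, (5.4) has exactly $\binom{n+M-1}{M}$ solutions, counted with multiplicity.

**The operators at $p=0$.** We use the $q$-Whittaker polynomials $W_\lambda$ and the operators $\mathcal D_{r,\varepsilon}$ of Appendix B. At $p=0$ the products $\prod_kW_{\lambda^k}(x^k)$ form an orthogonal basis. Regard $m_r(\lambda^k)$ as the number of particles of sort $r$ at site $k$. The *sector* with $M_r$ particles of each sort $r$ has dimension $\prod_r\binom{n+M_r-1}{M_r}$.

In the limit, (1.3) becomes

$$H_r(\zeta)=\sum_{X\subset\mathbb Z_n}(-\zeta)^{|X|}\prod_k\mathcal D^{(k)}_{r,\varepsilon_k},\qquad\varepsilon_k=1_X(k)-1_X(k+1).$$

The constant term is a scalar $e_r$ on each sector, and $e_r^2/(e_{r-1}e_{r+1})=q^{-M_r}$, in agreement with (5.3). For $0<|X|<n$, each maximal run $k,\dots,k'$ of $X$ moves one particle of sort $r$ from site $k'$ to site $k-1$. The amplitude is non-zero whenever $k'$ is occupied by this sort.

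Record the distances $n-k$ of the particles of sort $r$ as a partition $\pi_r$. For $0<m<n$, the coefficient of $\zeta^m$ adds all admissible horizontal $m$-strips to $\pi_r$, with non-zero amplitudes. Its other terms, those with $1\in X$, decrease $|\pi_r|$.

Apply products of these coefficients to the state with all particles at site $n$. As in the Pieri rule for complete symmetric functions, we get a basis of the sector that is triangular with respect to size and dominance. So every sector has a cyclic vector.

**Limits of eigenvalues.** Fix $0<a<q$, and identify the spaces $\mathcal H$ for different $s$ by the square roots of their weights. Then $Q(a)$ converges in norm as $s\to0$. By Appendix B its limit has the eigenvalue $a^d/(a^N;q)_\infty^n$ on the finite-dimensional space $\sum_k|\lambda^k|=d$.

The corresponding spectral projections converge. So the joint eigenfunctions in their ranges converge, along a subsequence, to an orthonormal basis of this space. By the integral representation they converge on a complex domain containing the shifted tori. Hence their eigenvalues $h$ converge, and the limiting functions are joint eigenvectors of the $H_r$ at $p=0$.

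A sector has a cyclic vector, so the limiting eigenvalues in it are distinct. By section 5.1 they give $\prod_r\binom{n+M_r-1}{M_r}$ distinct sets of solutions of (5.4). Comparison with the Bézout number yields two facts:

* all solutions of (5.4) are simple;
* every limit (5.3) is the limit of a sequence of eigenvalues of multiplicity one.

### 5.3 Uniqueness

To prove Proposition 5, it remains to show that two sequences $(h,\Lambda)$ and $(h',\Lambda')$, with the same limit of $h$ and $h'$, eventually coincide.

Normalize both solutions so that the Laurent coefficient of $z^{k_0}$ is $1$. Put $\omega_0=1$ and $\omega_{\ell+1}=\omega_\ell\,\tilde c^{\,k_\ell}$. The coefficient of $\zeta^{k_\ell}$ is the same in $\Lambda(\tilde c^{\,\ell}\zeta)/\omega_\ell$ and in $\Lambda(\tilde c^{\,\ell+1}\zeta)/\omega_{\ell+1}$. By (5.3) and induction on $\ell$, these functions have non-zero limits $\Lambda_\ell$, which are the same for both sequences.

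Let $\varepsilon$ be the largest of $\|h-h'\|$ and the numbers

$$\max_{|\zeta|=r_\ell}\big|(\Lambda-\Lambda')(\tilde c^{\,\ell}\zeta)/\omega_\ell\big|,\qquad r_0=\tfrac12,\quad r_1=\dots=r_{N-1}=1,\quad r_N=2.$$

Suppose that $\varepsilon\ne0$ infinitely often, and divide all the differences by $\varepsilon$. The maximum principle, applied to $z^{-k_\ell}(\Lambda-\Lambda')$, bounds them between consecutive circles. The difference of the two equations (1.4) extends the bounds slightly beyond the two extreme circles. So there are limits $\delta h_\ell$ and $\delta\Lambda_\ell$, not all zero, and they satisfy the linearization of (5.2). For $0<\ell<N$ we have $\delta\Lambda_\ell=\zeta^{k_\ell}\delta P_\ell$ with $\deg\delta P_\ell\le M_\ell$.

The coefficient of $\zeta^{k_\ell}$ in the linearized equation gives $\delta e_\ell=q^{k_\ell}\delta e_{\ell+1}$. Since $\delta e_0=0$, all $\delta e_\ell$ vanish. The solutions of (5.4) are simple, so $\delta h_\ell=0$ and $\delta\Lambda_\ell=C_\ell\Lambda_\ell$ with constants $C_\ell$. For $\ell=0$ and $\ell=N$ the same conclusion follows from the first-order equations.

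Comparing the coefficients of $\zeta^{k_\ell}$, we get $C_\ell=C_{\ell+1}$. The normalization gives $C_0=0$. So all the limits vanish, a contradiction. This proves Proposition 5.

## 6 Every solution is an eigenvalue

Let $(h,\Lambda)$ be a solution at $s=s_0$, with $\chi=1$. Let $\mathcal X$ be the set of all $(s,h,\chi,[\Lambda])$, where $s\in\mathcal U$ and $[\Lambda]$ is a solution up to a factor, with the same monodromy around $z=0$ as the given one. Denote the given point by $\mathsf P_0$.

### 6.1 The curve of solutions

Take $R_1$ slightly larger than $|w|$ and $R_2$ slightly smaller than $1$. The left-hand side of (1.4) maps absolutely convergent Laurent series on $R_1\le|z|\le R_2$, with the given monodromy, to such series on $q^{-N}R_1\le|z|\le R_2$. An element of the kernel extends to the whole annulus by the equation itself.

Modulo compact operators, this map is a direct sum of two Toeplitz operators:

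* on the positive modes the symbol is $\theta(z)^n$ on $|z|=R_2$, with winding number $0$;
* on the negative modes the symbol is a multiple of $\theta(c^Nz)^n$ on $|z|=q^{-N}R_1$, with winding number $-n(N-1)$.

So the map is Fredholm of index $-n(N-1)$. The unknowns $s,h,\chi$ add $n(N-1)+2$ to the index, and normalizing $\Lambda$ subtracts $1$. By the Lyapunov-Schmidt reduction, $\mathcal X$ is locally the zero set of $m$ holomorphic functions of $m+1$ variables, for some $m$. Hence $\mathcal X$ is a complex space, and $\mathsf P_0$ lies on an irreducible component $\mathcal C$ of dimension at least $1$.

Points with non-resonant $s$ are dense in $\mathcal C$. At these points $\chi\in q^{\mathbb Z/N}$, so $\chi=1$ on $\mathcal C$. By continuity the conclusions of Lemma 1 hold on all of $\mathcal C$, and by Lemma 2 $f_N$ is a non-zero constant at each point. For real $\alpha$ we therefore have holomorphic functions on $\mathcal C$,

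$$F_\alpha=f_1(\rho^{1/2}e^{i\alpha})^N/f_N.$$

**Compactness.** *For $\varepsilon>0$, the set of points of $\mathcal C$ with $|F_\alpha|\ge\varepsilon$ and $s$ in a compact subset of $\mathcal U$ is compact.*

Indeed, normalize $f_N=1$. By (4.1), $S$ is bounded on this set. By Lemma 3, any sequence in it has a subsequence along which all $f_m$ converge. The limits satisfy (3.1), and $f_1\not\equiv0$. By Lemma 2 none of them vanishes identically.

Suppose that $\|h\|\to\infty$. Then the limit $\Lambda$ satisfies a non-trivial equation of the form (1.4) with $h_0=h_N=0$. This equation continues $\Lambda$ meromorphically and forces $D_N\equiv0$. But the recursion (3.1) identifies the determinants of this continuation with the limiting functions $f_m$, and $f_N=1$. This contradiction shows that $h$ is bounded, which proves compactness.

It follows that each $|F_\alpha|$ attains its maximum on each irreducible component of a fibre of $s:\mathcal C\to\mathcal U$. So all $F_\alpha$ are constant on such a component. Then $[\Lambda]$ and $h$ are constant on it too, and the component is a point. Thus $\mathcal C$ is a curve, and $s$ is non-constant on it.

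### 6.2 The curve reaches $p=0$

Choose $F=F_\alpha$ with $F(\mathsf P_0)\ne0$, and put

$$v(s)=\log\max\{|F(\mathsf P)|:\ \mathsf P\in\mathcal C\text{ lies over }s\},$$

with $v=-\infty$ if the fibre is empty. By compactness, $v$ is upper semicontinuous, and the maximum is attained where $v$ is finite.

Near a maximizing point, a local branch of $\mathcal C$ is a finite branched covering of a disc. The average of $\log|F|$ over its sheets is a subharmonic minorant of $v$, equal to $v$ at the centre. Hence $v$ is subharmonic on the connected set $\mathcal U$, and $v\not\equiv-\infty$. By (4.1), $v\le O(\log(1/|s|))$ near $s=0$.

We claim that there are a number $K$ and positive $s_j\to0$ with

$$v(s_j)\ge K\log s_j. \tag{6.1}$$

Otherwise, for every $K$, the function $v-K\log|s|$ is bounded above on a short positive interval $(0,\delta_K]$. The Phragmén-Lindelöf principle in the slit disc then gives $v\le K\log|s|+O(1)$ in a full punctured disc. This cannot hold for every $K$, because the circular means of $v$ are finite and convex in $\log|s|$.

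By (6.1) and (4.1), there are points $\mathsf P_j\in\mathcal C$ over $s_j$ with $S=O(t)$. The same bound holds for all points of $\mathcal C$ close enough to $\mathsf P_j$.

### 6.3 End of the proof

For $q<a<1$, the operator $Q(a)$ is defined for all $s\in\mathcal U$. Regarded as an operator on the fixed space $L^2$ of the torus, it is of trace class and holomorphic in $s$. Put

$$\Lambda_*=\lim_{a\to1}\frac{\Lambda(a)}{\Gamma(a^N)^n},\qquad \Delta_a=\det\Big(1-\frac{\Lambda_*}{\Lambda(a)}\,Q(a)\Big).$$

The function $\Delta_a$ is holomorphic on the part of $\mathcal C$ where $\Lambda(a)\ne0$. By (2.1), it vanishes at every point of this part with $s>0$ at which $\Lambda$ is proportional to an eigenvalue of $Q$.

Suppose that $\mathsf P_0$ is not an eigenvalue. If $\Delta_a(\mathsf P_0)=0$ for uncountably many $a$, then $\Lambda_*\neq0$, and $\Lambda/\Lambda_*$ agrees with one of the countably many eigenvalues at uncountably many points, and so identically. Hence $\Delta_a(\mathsf P_0)\ne0$ for some $a$ with $\Lambda(a)\neq 0$.

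Since $\mathcal C$ is irreducible, only countably many of its points are then eigenvalues. The map $s$ is open on $\mathcal C$. So we can move each $\mathsf P_j$ slightly, keeping $s$ positive, to a point that is not an eigenvalue. This contradicts Proposition 5. Thus $\Lambda$ is proportional to an eigenvalue of $Q$. By section 3.3, $h$ is a joint eigenvalue of the $H_r$, and (ii) is proved.

It remains to prove (iii). Let $\mathcal C$ be a component passing through an eigenvalue. By section 6.2 and Proposition 5, it contains a joint eigenvalue of multiplicity one. Choose $a$ for which this gives a simple non-zero eigenvalue of $Q(a)$. Then the derivative

$$\partial_u\det(1-uQ(a))\quad\text{at}\quad u=\Lambda_*/\Lambda(a)$$

does not vanish identically on $\mathcal C$. So only countably many points of $\mathcal C$ are multiple eigenvalues. There are countably many components and countably many possible monodromies, and the range of $s$ is exhausted by countably many intervals $(0,s_0]$. This proves (iii) and completes the proof of the Theorem.

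## 7 Conclusion

We have shown that the spectrum of the quantum elliptic Ruijsenaars-Schneider chain, in any rank and of any length, is given exactly by the holomorphic solutions of Baxter's equation. These solutions are, up to normalization, the eigenvalues of the $Q$-operator. Each of them satisfies the quantum Wronskian relation

$$\det_{0\le i,j<N}\big[c^{-nij}\Lambda(q^ip^jz)\big]=\text{const}\cdot\big(\Gamma(z)/\Gamma(c^Nz)\big)^n$$

with a non-zero constant, and is connected by analytic continuation with a state of $N-1$ $q$-boson chains. Since $Q$ is symmetric in $p$ and $q$, the Theorem also describes its spectrum for $p>q$.

Some questions remain. We have not treated $p=q$, where the region of validity of (1.4) shrinks to a circle, or $c^N>0$, where the two families of poles may collide. We have not shown that the exceptional set in (iii) is empty. It would also be interesting to extend the result to the inhomogeneous chains of [6].

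## Appendix A: Elliptic functions

**Definitions.** We put $(v;p)_\infty=\prod_{j\ge0}(1-p^jv)$, $\theta(v;p)=(v;p)_\infty(p/v;p)_\infty$ and $\Gamma(v)=(pq/v)/(v)$, with $(v)$ as in section 3.1. Then

$$\theta(pv)=\theta(1/v)=-v^{-1}\theta(v),\qquad\Gamma(qv)=\theta(v)\Gamma(v),\qquad\Gamma(v)\Gamma(pq/v)=1. \tag{A.1}$$

**Frobenius determinant and interpolation.** We have

$$\det\frac{\theta(zu_j/v_i)}{\theta(z)\,\theta(u_j/v_i)}=\frac{\theta(z\prod_j u_j/v_j)}{\theta(z)}\,\frac{\prod_{i<j}(u_j/v_j)\,\theta(u_i/u_j)\,\theta(v_j/v_i)}{\prod_{i,j}\theta(u_j/v_i)}. \tag{A.2}$$

If $A(v)=\prod_j\theta(av/y_j)$, $\prod_j x_j=\prod_j y_j=1$ and $z=a^N$, then

$$A(v)=\sum_iA(x_i)\,\frac{\theta(zv/x_i)}{\theta(z)}\prod_{l\ne i}\frac{\theta(v/x_l)}{\theta(x_i/x_l)}. \tag{A.3}$$

**Rains' transformation** [8, Theorem 4.1]. Let

$$I(t;u)=\int\prod_{i=1}^{2N}\prod_{j=1}^N\Gamma(t_iy_j)\Gamma(u_i/y_j)\,d\nu(y).$$

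Suppose that $\prod_i t_i=t_*^N$, $\prod_i u_i=u_*^N$ and $t_*u_*=pq$. If all the parameters on both sides lie in the unit disc, then

$$I(t;u)=\prod_{i,j}\Gamma(t_iu_j)\;I(t_*/t;\,u_*/u). \tag{A.4}$$

**Normalizing functions.** Define, by meromorphic continuation from $|\rho|^{N+1-m}<|z|<1$,

$$G_m(z)=\exp\sum_{l\ge1}\frac{(1-\rho^{ml})\big(z^l-(\rho^{N+1-m}/z)^l\big)}{l(1-p^l)(1-q^l)(1-\rho^{Nl})},\qquad \kappa_m(z)=c^{-\sum_{i<m}i^2}\,G_m(z)\,G_m(w\rho^{1-m}/z). \tag{A.5}$$

Then $G_N=\Gamma$ and $\kappa_m(z)=\prod_{i=0}^{m-1}c^{-i^2}\kappa_1(\rho^iz)$. The series for $\log\big((z)\,G_m(z)\big)$ converges for $|\rho|^{N+1-m}<|z|<|\rho|^{-m}$. Hence $(z)(w\rho^{1-m}/z)\,\kappa_m(z)$ is holomorphic and non-zero when $\rho^{(m-1)/2}z$ has height in $(-1,N+1)$.

With $\sigma=\rho^{m/2}z$, the series gives

$$\varphi_m(\sigma):=c^m\,\frac{\kappa_m(qz)\kappa_m(pz)}{\kappa_m(z)\kappa_m(\rho z)}=c^m\,\frac{\theta(\rho^{-m/2}\sigma;\rho^N)\,\theta(\rho^{m/2}c^N\sigma;\rho^N)}{\theta(\rho^{m/2}\sigma;\rho^N)\,\theta(\rho^{-m/2}c^N\sigma;\rho^N)}. \tag{A.6}$$

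For $0<m<N$ this function is non-constant, has no poles for $0\le\xi\le N$, and is invariant under $\sigma\mapsto w/\sigma$. For $s>0$, (A.1) gives $|\varphi_m|=1$ on $|\sigma|=1$. So $|\varphi_m|<1$ for $0<\xi<N$, by the maximum principle. As $s\to0$ in any direction,

$$|\varphi_m|=O\big(e^{-t\min(\xi,\,N-\xi,\,1)}\big).$$

## Appendix B: Auxiliary results

**The minimum modulus lemma.** Let $u$ be subharmonic in an annulus of fixed modulus. Suppose that its maxima on the concentric circles differ by at most $B$ from an affine function $l$ of the logarithm of the radius. Then $u\ge l-CB$ on some concentric circle, where $C$ depends only on the modulus. This is the standard consequence of Harnack's inequality and Cartan's lemma [20].

**$q$-Whittaker polynomials.** Let $W_\lambda$, $\lambda_N=0$, be the Macdonald polynomials with second parameter $0$, restricted to $\prod_j x_j=1$. They form an orthogonal basis for $d\nu$ at $p=0$. The Cauchy identity and the norm formula [18, Ch. VI] give

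$$\int\frac{W_\lambda(y)\,d\nu(y)}{\prod_{i,j}(ax_i/y_j;q)_\infty}=\frac{a^{|\lambda|}}{(a^N;q)_\infty}\,W_\lambda(x).$$

For $0<r<N$ put $m_r(\lambda)=\lambda_{N-r}-\lambda_{N-r+1}$ and

$$\mathcal D_{r,\varepsilon}=\sum_{|I|=r}x_I^{\varepsilon}\prod_{j\in I,\ l\notin I}(1-x_j/x_l)^{-1}\,T_I,\qquad\varepsilon=0,\pm1.$$

These operators act as follows [18, 19].

* $\mathcal D_{r,0}W_\lambda=q^{\lambda_{N-r+1}+\dots+\lambda_N-r|\lambda|/N}\,W_\lambda$.
* $\mathcal D_{r,-1}W_\lambda$ is a non-zero multiple of the polynomial with $m_r$ increased by $1$ and the other $m_i$ unchanged.
* $\mathcal D_{r,1}W_\lambda$ is a non-zero multiple of the polynomial with $m_r$ decreased by $1$ and the other $m_i$ unchanged if $m_r>0$, and is zero if $m_r=0$.

The last two statements also follow from triangularity in the dominance order, together with the fact that $\mathcal D_{r,1}$ is a constant multiple of the adjoint of $\mathcal D_{r,-1}$.
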